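\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Face maps and random sets: two short proofs]{Face maps and deletion-tolerant random sets:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hutchcroft, Monod and Tamuz proved that a random finite set of integers can be almost invariant under deleting any one of its first $k$ entries, and that continuous affine maps satisfying the face relations have a common fixed point. We give a short direct proof of each theorem. The random sets come from iterating one explicit operation, and the fixed point from averaging over each map in turn.
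\end{abstract}

\maketitle

\section{Introduction}
\subsection*{Results}
Given a set $E=\{t_1<\cdots<t_n\}$ of positive integers and $i\leq n$, let $\alpha_i E$ be what remains after $t_i$ is removed. These deletions also act on probability distributions, and we compare distributions in the total variation distance $d$. This note gives new proofs of the two main theorems of Hutchcroft, Monod and Tamuz~\cite{HMT}. The first says that the law of a random set may barely notice a deletion.

\begin{itheorem}\label{thm:sets}
Let $k\geq 2$ and $\epsilon>0$.

Some probability distribution $\mu$, carried by finitely many finite subsets of $\NN$ of size at least $k$, satisfies $d(\alpha_i\mu,\mu)<\epsilon$ for $i=1,\ldots,k$.
\end{itheorem}

The second is an analogue of the Markov--Kakutani theorem in which commutativity is replaced by the relations that deletions obey.

\begin{itheorem}\label{thm:fixed}
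Let $K$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $s_1,s_2,\ldots\colon K\to K$ be continuous affine maps such that $s_js_i=s_is_{j+1}$ whenever $i\leq j$.

Then the maps $s_i$ have a common fixed point.
\end{itheorem}

\subsection*{Discussion of the results}
The argument in~\cite{HMT} begins with a finitely additive random walk whose step distribution is an idempotent mean. Theorem~\ref{thm:sets} is extracted from it by the theorems of Goldstine and Hahn--Banach, following Day~\cite{Day}. For Theorem~\ref{thm:fixed}, the walk is transported to the monoid presented by the face relations, using a complementation bijection and normal forms, and Day's fixed-point criterion is applied.

None of these steps is needed below. Each theorem is proved from first principles by one short induction, and neither proof depends on the other.

\medskip
For Theorem~\ref{thm:sets} we use an operation $Q$ on random sets which commutes with $\alpha_1$ and approximately intertwines $\alpha_j$ with $\alpha_{j+1}$. Each application of $Q$ therefore makes one more deletion tolerable, and we can start from the trivial case of $\alpha_1$ alone. The construction is finite and explicit; in~\cite[Appendix~A]{HMT} an explicit model was only conjectured.

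The closest earlier work here predates~\cite{HMT}. Jakobsen~\cite[\S4]{Jak}, and later Gravin, Sun and Tang~\cite[\S2.2]{GST}, constructed random sets of a fixed size $n$ whose $n$ faces have nearly the same law. Theorem~\ref{thm:sets} can be deduced from their results by a further averaging over powers of $\alpha_1$. We take from Jakobsen the idea of drawing the gaps of a new set uniformly from ranges that are exponential in the entries of an old one, a device reminiscent of Erd\H{o}s--Hajnal stepping-up~\cite{EHR}. Towers with a base of order $1/\epsilon$, like ours, appear in~\cite{GST}. Our simplification is to induct on the number of deletions instead of the size of the set, and to hang the new set from a fixed right endpoint. Then $Q$ commutes with $\alpha_1$ exactly, and there is a single error term. Jakobsen's separate construction for triples, his random starting point and his inductive control of small gaps all become unnecessary, as does the further averaging.

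\medskip
For Theorem~\ref{thm:fixed} we average an arbitrary point over the powers of $s_1$, average the result over the powers of $s_2$, and so on; one last average of the points so obtained is fixed. The averages are those of Kakutani~\cite{Kak}, made to converge in the manner of a Banach limit. Identity~\eqref{eq:ladder} below and the last average are the counterparts of~\cite[Cor.~3.5 and~3.6]{HMT}. The new point is that this identity can be obtained inside $K$, straight from the relations, with no model of the monoid and no random sets.

\subsection*{Convention}
We write $\NN=\{1,2,\ldots\}$, and $[a,b]$ denotes an interval of integers. The distance $d$ is half the $\ell^1$-distance. It is jointly convex, and it does not increase when the same map, deterministic or random, is applied to both arguments.

\section{Proof of Theorem~\ref{thm:sets}: Minding the gaps}\label{sec:sets}
Fix an integer $M\geq 2$ with $k/M<\epsilon$.

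Let $N\in\NN$ and $E=\{t_1<\cdots<t_n\}\subseteq[1,N-1]$. Draw independent integers $U_1,\ldots,U_n$, with $U_a$ uniform on $[1,M^{t_a}]$, and put
\begin{equation*}
y_a=M^N-(U_a+U_{a+1}+\cdots+U_n)\qquad(1\leq a\leq n).
\end{equation*}
As $M+M^2+\cdots+M^{N-1}<M^N$, this gives an $n$-element subset $\{y_1<\cdots<y_n\}$ of $[1,M^N-1]$. It is determined by its list of \textbf{gaps} $(U_1,\ldots,U_n)$, the last of which is measured up to the endpoint $M^N$. Denote its law by $QE$. For a distribution $\mu$ on subsets of $[1,N-1]$, set $Q\mu=\sum_E\mu(E)\,QE$.

\begin{lemma}\label{lem:Q}
If $\mu$ is carried by subsets of $[1,N-1]$ of size at least $k$, then
\begin{equation*}
\alpha_1Q\mu=Q\alpha_1\mu
\qquad\text{and}\qquad
d(\alpha_{j+1}Q\mu,\,Q\alpha_j\mu)\leq \frac1M\quad(1\leq j<k).
\end{equation*}
\end{lemma}

\begin{proof}
By convexity we may assume that $\mu$ is the point mass at a set $E$ as above. Deleting $y_1$ leaves the gaps $(U_2,\ldots,U_n)$, which is how $Q\alpha_1E$ is sampled.

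Deleting $y_{j+1}$ merges two gaps, whereas deleting $t_j$ omits one. That is, $\alpha_{j+1}QE$ and $Q\alpha_jE$ are the laws of the sets with respective gaps
\begin{equation*}
(\ldots,U_{j-1},\ U_j+U_{j+1},\ U_{j+2},\ldots)
\quad\text{and}\quad
(\ldots,U_{j-1},\ U_{j+1},\ U_{j+2},\ldots).
\end{equation*}
Condition on all $U_a$ with $a\neq j+1$. We are then comparing the uniform distribution on $[1,M^{t_{j+1}}]$ with its translate by $U_j$. Their distance is $U_j/M^{t_{j+1}}\leq M^{t_j-t_{j+1}}\leq 1/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $\mu_1$ be uniform on the $M$ intervals $[m,M+k-1]$ with $1\leq m\leq M$. Deleting the first entry replaces $m$ by $m+1$, so $d(\alpha_1\mu_1,\mu_1)=1/M$.

Put $N_1=M+k$ and $N_{r+1}=M^{N_r}$, and define $\mu_{r+1}=Q\mu_r$, where $Q$ is taken with $N=N_r$. Thus $\mu_r$ is carried by subsets of $[1,N_r-1]$ of size at least $k$. We claim that
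\begin{equation*}
d(\alpha_i\mu_r,\mu_r)\leq i/M\qquad(1\leq i\leq r\leq k).
\end{equation*}
This holds for $r=1$. If it holds for some $r<k$, then Lemma~\ref{lem:Q} gives
\begin{align*}
d(\alpha_1\mu_{r+1},\mu_{r+1})&=d(Q\alpha_1\mu_r,Q\mu_r)\leq 1/M,\\
d(\alpha_{j+1}\mu_{r+1},\mu_{r+1})&\leq 1/M+d(Q\alpha_j\mu_r,Q\mu_r)\leq (j+1)/M
\end{align*}
for $1\leq j\leq r$, because $Q$ does not increase $d$. The claim follows, and $\mu=\mu_k$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}: One face at a time}\label{sec:fixed}
Fix a non-principal ultrafilter $\omega$ on $\NN$. Since $K$ is convex and compact, every sequence $z_1,z_2,\ldots$ in $K$ has an \textbf{average}
\begin{equation*}
\LIM_m z_m=\lim_{m\to\omega}\frac{z_1+\cdots+z_m}{m}\ \in K.
\end{equation*}
Continuous affine maps $K\to K$ commute with $\LIM$. Moreover, $\LIM$ is \textbf{shift-invariant}: if $z'_m=z_{m+1}$ for all large $m$, then $\LIM_m z'_m=\LIM_m z_m$. Indeed, for large $m$ the two arithmetic means differ by $(z_{m+1}+v)/m$ for a fixed vector $v$, and this tends to $0$ because compact sets are bounded.

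\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose any $x_0\in K$ and define
\begin{equation*}
x_n=\LIM_m\, s_n^m\,x_{n-1}\qquad(n\geq1).
\end{equation*}
Shift-invariance gives $s_nx_n=x_n$. We show by induction on $n$ that
\begin{equation}\label{eq:ladder}
s_i\,x_{n+1}=x_n\qquad(1\leq i\leq n).
\end{equation}
For such $i$ the relation $s_is_{n+1}=s_ns_i$ yields
\begin{equation*}
s_i\,x_{n+1}=\LIM_m\, s_is_{n+1}^m\,x_n=\LIM_m\, s_n^m\,(s_ix_n).
\end{equation*}
If $i=n$, then every term on the right equals $x_n$. If $i<n$, then $s_ix_n=x_{n-1}$ by induction, and the right side is the definition of $x_n$. This proves~\eqref{eq:ladder}.

Now let $x=\LIM_n x_n$. For every $i$, identity~\eqref{eq:ladder} and shift-invariance give $s_ix=\LIM_n s_ix_n=\LIM_n x_n=x$.
\end{proof}

\begin{remark}
The diagonal relations $s_n^2=s_ns_{n+1}$ enter only in the case $i=n$ of~\eqref{eq:ladder}, but they cannot be dropped. The other relations present the positive monoid of Thompson's group $F$. Its amenability is equivalent to that of $F$, see~\cite[\S1]{HMT}, and $F$ was recently shown to be non-amenable~\cite{OAI,KL}.
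\end{remark}

\appendix
\section{On the size of the integers in Theorem~\ref{thm:sets}}
This appendix plays no role in the proofs. The sets built in Section~\ref{sec:sets} lie below $N_k$, which is obtained from $M+k$ by exponentiating $k-1$ times in base $M$. For fixed $k$ and small $\epsilon$, no construction can do with fewer exponentiations.

To see this we quote Jakobsen's lower bound~\cite[\S5]{Jak}, writing $\exp_2^p$ for the $p$th iterate of $x\mapsto2^x$. For each $n\geq3$ there is $c_n>0$ such that the following holds for all sufficiently small $\delta>0$: if $X$ is a random $n$-element subset of $[1,L]$ and the laws of $\alpha_1X,\ldots,\alpha_nX$ are pairwise within distance $\delta$, then $L\geq\exp_2^{n-2}(c_n/\delta)$.

Suppose that $\mu$ is as in Theorem~\ref{thm:sets} and is carried by subsets of $[1,N]$. Sample $E$ from $\mu$ and let $X$ consist of the $k+1$ smallest elements of $E\cup\{N+1\}$. Write $\varphi(A)$ for the set of the $k$ smallest elements of $A\cup\{N+1\}$. Then $\alpha_{k+1}X=\varphi(E)$, and $\alpha_iX=\varphi(\alpha_iE)$ for $i\leq k$. The laws of these $k+1$ sets are therefore pairwise within $2\epsilon$, and for small $\epsilon$ we obtain
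\begin{equation*}
N+1\geq\exp_2^{k-1}\bigl(c_{k+1}/(2\epsilon)\bigr).
\end{equation*}

\begin{thebibliography}{HMT25}

\bibitem[Day57]{Day}
M.~M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957), 509--544.

\bibitem[EHR65]{EHR}
P.~Erd\H{o}s, A.~Hajnal and R.~Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem[GST22]{GST}
N.~Gravin, E.~Sun and Z.~G. Tang, \emph{Online ordinal problems: optimality of comparison-based algorithms and their cardinal complexity} (2022), arXiv:2204.01418.

\bibitem[HMT25]{HMT}
T.~Hutchcroft, N.~Monod and O.~Tamuz, \emph{A fixed-point theorem for face maps, or deletion-tolerant random finite sets} (2025), arXiv:2505.21484.

\bibitem[Jak15]{Jak}
S.~K. Jakobsen, \emph{A numbers-on-foreheads game} (2015), arXiv:1502.02849.

\bibitem[Kak38]{Kak}
S.~Kakutani, \emph{Two fixed-point theorems concerning bicompact convex sets}, Proc. Imp. Acad. \textbf{14} (1938), no.~7, 242--245.

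\bibitem[KL26]{KL}
S.~Kim and Y.~Lodha, \emph{A note on the proof of nonamenability of $F$} (2026), arXiv:2610.18360.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Thompson's group $F$ is nonamenable} (2026), preprint, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
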